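# Energy Barriers and Memory Capacity of the Hopfield Model with Unlearning

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove lower bounds on the memory capacity of the Hopfield model modified by unlearning with high-temperature spin correlations. The main result is that the zero-temperature replica-symmetric (RS) energy, which we reduce to a closed formula, bounds the true energy at every overlap, subject to one explicit inequality. This holds for binary patterns and for couplings given by any continuous function of the Hebbian matrix, including the effective model of Takeuchi, Takahashi and Kabashima. We apply it to Nokura's original rule, with exact Gibbs correlations at a sufficiently high unlearning temperature. One round of unlearning surrounds every pattern with an extensive energy barrier at all loads $\alpha\le0.40$, close to the RS estimate $0.42$. Two rounds do so at $\alpha=0.6$, and finitely many rounds do so at every $\alpha\le1.06$.

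## I. Introduction

The Hopfield model stores $P=\alpha N$ patterns in the couplings of $N$ spins [1]. With Hebbian couplings, replica theory predicts that retrieval fails above $\alpha\simeq0.138$ [2]. Unlearning weakens the couplings that support the spontaneous activity of the network [3]. Nokura proposed to measure this activity by the spin correlations of the high-temperature phase [4].

Takeuchi, Takahashi and Kabashima recently analyzed this rule, called the $J'$ model [5]. They approximated the correlations by a resolvent, derived RS saddle-point equations, and estimated capacities up to $0.42$. They left open both the accuracy of the approximation and the effect of replica symmetry breaking (RSB). Their own stability analysis finds the RS solution unstable at very low temperature, where the capacity is evaluated.

Rigorous work has concentrated on Hebbian couplings. Energy barriers were proved for loads up to $0.056$, $0.071$ and $0.08$ [6–8], and a weaker form of retrieval up to $0.113$ [9]. Random duality theory gives $0.1298$ for the barrier threshold, after the non-retrieved patterns are replaced by Gaussian vectors [10]. The Hebbian free energy is treated in Refs. [11,12].

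For the regularized pseudo-inverse, or dreaming, couplings, the RS capacity approaches $1.07$ [13,14]. Random duality theory gives the same estimate, again with the Gaussian replacement [15]. The pressure of spin glasses with Haar-distributed eigenvectors is also known [16], but those couplings contain no stored patterns. None of these results applies to the $J'$ model.

In this paper we establish retrieval in the $J'$ model without replicas, without the resolvent approximation, and without replacing the binary patterns. We also treat repeated unlearning, which takes the capacity well beyond $0.42$. The idea that repeated unlearning leads to pseudo-inverse couplings is due to Plakhov and Semenov [17], and to Nokura [18] for the paramagnetic rule. Our proof builds on Gordon's escape theorem [19], Stojnic's use of Gaussian comparison for Hopfield energies [20], and Oymak and Tropp's separation of large coordinates in universality proofs [21].

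Section II defines the model, Sec. III states the energy bound, and Sec. IV derives the capacities. Section V concludes. The longer proofs are in the appendices.

## II. Model Setup

### A. $J'$ model and repeated unlearning

Let $\xi^1,\dots,\xi^P\in\{\pm1\}^N$ be independent and uniform, with $P=\lfloor\alpha N\rfloor$. Define

$$X_{\mu i}=\xi_i^\mu/\sqrt N,\qquad W=X^{\mathsf T}X,\qquad m_\mu(S)=\xi^\mu\cdot S/N .$$

We write $A^{\rm off}$ for a matrix with its diagonal set to zero, and $\|A\|$ for its operator norm. The Hebbian couplings are $J=W^{\rm off}=W-(P/N)I$. Couplings $A$ define the energy $H(S)=-\frac12S^{\mathsf T}AS$ and the Gibbs average $\langle\cdot\rangle_{\gamma,A}$ at inverse temperature $\gamma$.

Starting from $J^{(0)}=J$, a round of unlearning is

$$J^{(r+1)}=\gamma^{-1}\Big(J^{(r)}-\epsilon_r\langle SS^{\mathsf T}\rangle^{\rm off}_{\gamma,J^{(r)}}\Big).\tag{1}$$

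The prefactor only fixes the unit of energy, so $J^{(1)}$ is Nokura's $J'$ model. The effective model of Ref. [5] is $J-\epsilon(I-\gamma J)^{-1}$.

An event holds *with overwhelming probability* (w.o.p.) if it fails with probability at most $e^{-cN}$ for some $c>0$ and all large $N$. The letter $K$ denotes constants independent of $N$.

### B. Rewriting the interactions as functions of $W$

The limiting spectrum of $W$ is the Marchenko–Pastur law $\rho$. It has an atom of mass $(1-\alpha)_+$ at zero and upper edge $\lambda_+=(1+\sqrt\alpha)^2$. A stored pattern has a different limiting spectral measure,

$$\nu(d\lambda)=\lambda\,\rho(d\lambda)/\alpha .$$

In the variable $x=(\lambda-1-\alpha)/\sqrt\alpha$, this is the semicircle law on $[-2,2]$.

We call couplings $f(W)^{\rm off}$ a *spectral rule*. For $\gamma(1+2\sqrt\alpha)<1$, the effective model is, up to $o(1)$ in norm, the spectral rule with

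$$f(\lambda)=\lambda-\frac{\epsilon}{1+\alpha\gamma-\gamma\lambda}.\tag{2}$$

The exact rule (1) is close to a spectral rule when $\gamma$ is small, as we show in Appendix A.

**Proposition 1.** *Fix real numbers $c_0,\dots,c_{k-1}$ and put*

$$f_0(\lambda)=\lambda,\qquad f_{r+1}=-(f_r-c_r)^2,\qquad \epsilon_r=\gamma^{-1}-2\Big(c_r-\int f_r\,d\rho\Big).$$

*For every $\eta>0$ there is $\gamma_0>0$ such that, for each $\gamma\in(0,\gamma_0]$, w.o.p. $\|J^{(k)}-f_k(W)^{\rm off}\|\le\eta$.*

### C. Retrieval criterion

We use Newman's criterion [6]. The couplings *store the patterns with overlap $m\in(0,1)$* if there is $\delta>0$ such that, w.o.p., for every $\mu$,

$$H(S)\ge H(\xi^\mu)+\delta N\quad\text{whenever }|m_\mu(S)-m|\le\delta .\tag{3}$$

This criterion has direct dynamical consequences. Our couplings have bounded norm, so all states within a small linear Hamming distance of $\xi^\mu$ lie below the barrier. Asynchronous zero-temperature dynamics started from any of them keeps $m_\mu>m$ forever.

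For Glauber dynamics started at $\xi^\mu$, detailed balance bounds the probability of being on the barrier at a given step by $2^Ne^{-\beta\delta N}$. The escape time is therefore exponential in $N$ when $\beta\delta>\log2$.

Property (3) survives, with a smaller $\delta$, any perturbation of the couplings of norm less than $\delta/2$.

## III. Analysis of the Energy

### A. Energy at fixed overlap

For $m\in[-1,1]$, define

$$m=\operatorname{erf}(\kappa/\sqrt2),\qquad w(m)=\sqrt{2/\pi}\,e^{-\kappa^2/2},\qquad V(m)=1-m^2-w(m)^2 .$$

Let $f$ be continuous near $[0,\lambda_+]$ and let $z>\max_{[0,\lambda_+]}f$. Put $h=z-f$ and

$$\chi_\rho=\int\frac{d\rho}{h},\qquad \chi_\nu=\int\frac{d\nu}{h},\qquad \mathcal E(m,z)=z-\frac{m^2}{\chi_\nu}-\frac{V(m)}{\chi_\rho}.\tag{4}$$

**Theorem 1.** *Suppose that*

$$\chi_\rho\ge(1-2/\pi)\,\chi_\nu .\tag{5}$$

*Then for every $\eta>0$, w.o.p., all $\mu$ and all $S\in\{\pm1\}^N$ satisfy*

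$$\frac1NS^{\mathsf T}f(W)S\le\mathcal E\big(m_\mu(S),z\big)+\eta,\qquad \Big|\frac1N(\xi^\mu)^{\mathsf T}f(W)\xi^\mu-\int f\,d\nu\Big|\le\eta .$$

The proof is in Appendix B. Condition (5) accounts for the binary entries. A configuration can align with other binary patterns more strongly than with Gaussian vectors, and (5) ensures that this alignment cannot violate the bound.

### B. Relation to the RS solution

For the rule (2), Appendix C shows that $-\mathcal E/2$ is the zero-temperature RS functional of Ref. [5] with its auxiliary order parameters eliminated. The saddle-point system of that paper thus reduces to $\partial_z\mathcal E=\partial_m\mathcal E=0$.

Since $w'(m)=-\kappa$, the second equation reads $\chi_\rho/\chi_\nu=1-\kappa w/m$. Hence (5) holds at every such solution with $m\ge0.8$. Theorem 1 shows that RSB can only raise the minimal energy at that overlap.

### C. Condition for a barrier

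Theorem 1 gives (3) whenever $\mathcal E(m,z)<\int f\,d\nu$. We obtain the following criterion.

**Corollary 1.** *The rule $f(W)^{\rm off}$ stores the patterns with overlap $m$ if (5) holds and*

$$\chi_\rho\left(\int h\,d\nu-\frac{m^2}{\chi_\nu}\right)<V(m).\tag{6}$$

Both conditions are invariant under positive rescaling of $h$. Only $f$ up to increasing affine maps therefore matters.

## IV. Performance Analysis

**Theorem 2.** *In each case below, the exact rule (1) stores the patterns for every sufficiently small $\gamma>0$. The number of rounds and the threshold on $\gamma$ do not depend on $N$.*

1. *For every $0<\alpha\le0.40$, one round with $\epsilon_0=1/\gamma-2-\alpha$ suffices, with overlap $m>0.95$.*
2. *For $\alpha=0.6$, two rounds with suitable $\epsilon_r$ suffice, with overlap $m>0.95$.*
3. *For every $0<\alpha\le1.06$, finitely many rounds with suitable $\epsilon_r$ suffice, with overlap $m>0.997$.*

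By Proposition 1 and the stability of (3), it is enough to check (5) and (6) for the corresponding $f_k$. All decimals below are evaluations of closed formulas.

Except in Sec. IV D, we take $\kappa=2$, for which

$$m^2=0.911070,\qquad w^2=0.011660,\qquad V=0.077270 .$$

We use the Stieltjes transforms, valid for non-real $t$ with $|t|<1$,

$$\int\frac{d\nu}{t+t^{-1}-x}=t,\qquad \int\frac{d\rho}{t+t^{-1}-x}=\frac{t}{1+t/\sqrt\alpha}.\tag{7}$$

### A. One round

The choice $\epsilon_0=1/\gamma-2-\alpha$ gives the couplings $(2+\alpha)J-J^2$ of Refs. [4,5]. Up to an affine map, $f=\sqrt\alpha\,x-x^2$. We may therefore take $h=|x-x_0|^2$ for any non-real $x_0=t+t^{-1}$ with $2\operatorname{Re}x_0=\sqrt\alpha$.

Write $a=2\operatorname{Re}t$ and $b=|t|^2$. The constraint becomes $a=\sqrt\alpha\,b/(1+b)$, and $t$ is non-real because $a^2<4b$ for the values used below. The imaginary parts of (7) give

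$$\chi_\nu=\frac b{1-b},\qquad R:=\frac{\chi_\nu}{\chi_\rho}=1+\frac a{\sqrt\alpha}+\frac b\alpha .$$

Also $\int h\,d\nu=1+|x_0|^2=(1-b+a^2+b^2)/b$. Condition (6) becomes

$$\frac{a^2+b^2}{1-b}<(R-1)V-w^2 .\tag{8}$$

Choose $b=0.22\alpha$. Then $R=1.22+b/(1+b)<1.31$, so (5) holds. At $\alpha=0.40$, the two sides of (8) are $0.01136$ and $0.01159$.

The left side divided by $\alpha$ increases on $(0,0.40]$. The right side is concave in $\alpha$ and positive at $\alpha=0$, so its ratio to $\alpha$ decreases. Hence (8) holds on all of $(0,0.40]$, which proves part 1.

### B. Effective model at finite $\gamma$

Corollary 1 applies to the effective model without taking $\gamma$ small. Consider the main example of Ref. [5], $\epsilon=0.5$ and $\gamma=0.4$, whose RS capacity is $0.272$. At $\alpha=0.25$, Eq. (2) is affinely equivalent to $f=x-5/(3-x)$.

Take $b=0.1$ and $a=1.1(3-\sqrt5)/2$. Then $h=|x-x_0|^2/(3-x)$ equals $z-f$ with $z=11a-3$. Equation (7) gives

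$$\chi_\nu=\frac{3-a}{9}=0.28665,\qquad \chi_\rho=\frac{4.8-a}{9(1.4+2a)}=0.21722,\qquad \int h\,d\nu=3.53162 .$$

Condition (5) holds, and the left side of (6) is $0.0767<V$. The effective model therefore stores the patterns at this load.

### C. Two rounds

Let $U_0=1$, $U_1=x$ and $U_{j+1}=xU_j-U_{j-1}$. These polynomials are orthonormal under $\nu$ and satisfy

$$U_jU_k=U_{|j-k|}+U_{|j-k|+2}+\dots+U_{j+k},\qquad \int U_j\,d\rho=(-1/\sqrt\alpha)^j .$$

Up to an affine map, two rounds realize $f=-p$, where

$$p=\Big[\big(x-\tfrac14\big)^2-\tfrac{21}{16}\Big]^2-\tfrac{21}{16}=U_4-U_3+\tfrac34U_2-\tfrac34U_1 .$$

Thus $\int p\,d\nu=0$ and $\int p^2d\nu=3.125$. At $\alpha=0.6$,

$$\int p\,d\rho=7.1477,\qquad\int p^2d\rho=101.738,\qquad p|_{\lambda=0}=15.0856 .$$

Take $h=1+0.04p\ge0.9475$. Treat the atom of $\rho$ exactly, and elsewhere use

$$1/h\le1-0.04p+(0.04p)^2/0.9475 .$$

This gives $\chi_\nu\le1.00528$ and $\chi_\rho\le0.8231$. The left side of (6) is then at most $0.07715<V$. Jensen's inequality gives $\chi_\rho>0.77$, so (5) holds. This proves part 2.

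### D. Many rounds

Up to affine maps, the recursion of Proposition 1 includes the steps $f\mapsto f-f^2\Delta t$. These form the Euler scheme for $\dot f=-f^2$. Its solution $\lambda/(1+t\lambda)$ is the kernel of Refs. [13,14].

Finitely many rounds therefore approximate, up to an affine map and uniformly on compact subsets of $[0,\infty)$, any function

$$h=1+\frac{\theta}{\lambda+\tau},\qquad\theta,\tau>0 .$$

It suffices to verify (5) and (6), both with strict inequality, in the limit $\tau\downarrow0$.

For $\alpha<1$, take $\theta=\tau$. Then $\int h\,d\nu\to1$, $\chi_\nu\to1$ and $\chi_\rho\to(1+\alpha)/2$, so (5) holds. Condition (6) becomes $w^2<(1-\alpha)(1-m^2)/2$. This is true for all $m$ sufficiently close to $1$.

For $\alpha\ge1$, keep $\theta$ fixed and put

$$u=\int\frac{d\nu}{\lambda+\theta},\qquad C=1-\alpha u .$$

As $\theta$ varies, $C$ covers $(0,1)$. The semicircle law gives $\theta u=(1-u)C$ and $\int d\nu/\lambda=1/\alpha$. In the limit,

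$$\chi_\rho=\alpha u,\qquad \chi_\nu=1-\theta u=u(\alpha+C),\qquad \chi_\rho\int h\,d\nu=1-uC .$$

Condition (6) becomes

$$\alpha(\alpha+C)w^2<C\big[(1-C)(\alpha+C)-\alpha m^2\big].\tag{9}$$

Choose $C=0.028$, for which (5) holds. Choose $\kappa=3$, so that $m^2=0.9946077$ and $w^2=7.8565\times10^{-5}$. The two sides of (9) are:

| $\alpha$ | Left side | Right side |
|---|---|---|
| $1$ | $8.08\times10^{-5}$ | $1.29\times10^{-4}$ |
| $1.06$ | $9.061\times10^{-5}$ | $9.105\times10^{-5}$ |

The left side is convex in $\alpha$ and the right side is affine. Hence (9) holds on $[1,1.06]$, which completes the proof of Theorem 2.

## V. Conclusion

We have shown that the zero-temperature RS energy is a rigorous bound for spectral rules with binary patterns, under condition (5). For Nokura's original rule it yields extensive barriers up to $\alpha=0.40$ after one round, and up to $\alpha=1.06$ after finitely many rounds. These statements hold whether or not replica symmetry is broken.

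The results are lower bounds and do not determine the exact capacity. They lie slightly below the RS estimates $0.42$ [5] and $1.07$ [13–15]. Those estimates require only a local energy minimum, whereas (3) requires a barrier above the pattern itself.

For the exact correlations, we have treated only sufficiently small $\gamma$. Larger $\gamma$, synchronous dynamics and the full finite-temperature phase diagram are not covered here.

## Appendix A: High-temperature expansion in operator norm

Let $A$ be symmetric with zero diagonal, $\|A\|\le1$ and $\gamma\le1/4$. Put $\Gamma=\langle SS^{\mathsf T}\rangle_{\gamma,A}$. We claim that

$$\|\Gamma-I-\gamma A-\gamma^2(A^2)^{\rm off}\|\le K\gamma^3\tag{A1}$$

with an absolute constant $K$.

We use the Poincaré inequality of Ref. [22]. For an Ising measure proportional to $e^{S^{\mathsf T}A'S/2}$ with $0\preceq A'\prec I$, it implies

$$(1-\|A'\|)\operatorname{Var}\phi\le\sum_j\langle(\partial_j\phi)^2\rangle ,$$

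where $\partial_j\phi$ is half the difference between the values of $\phi$ at $S_j=\pm1$.

Take $A'=\gamma(A+I)$, so that $\|A'\|\le1/2$. Linear functions $\phi$ give $\|\Gamma\|\le2$. With $y=AS$, the choice $\phi=y_i^2$ gives $\langle y_i^4\rangle\le K$.

For $i\ne j$, we have $\Gamma_{ij}=\langle\tanh(\gamma y_i)S_j\rangle$. Hence

$$\Gamma=I+(\gamma A\Gamma+B)^{\rm off},\qquad B_{ij}=\langle r(\gamma y_i)S_j\rangle,\qquad r(t)=\tanh t-t .\tag{A2}$$

For a unit vector $v$, let $\phi=\sum_iv_i\,r(\gamma y_i)$, which has mean zero by symmetry. Since $|r'(t)|\le t^2$ and $|r''(t)|\le2|t|$, Taylor's formula gives

$$\Big|\partial_j\phi-\gamma\sum_iA_{ij}v_i\,r'(\gamma y_i)\Big|\le2\gamma^3\sum_iA_{ij}^2|v_i|(|y_i|+2).$$

Both $A$ and the matrix $(A_{ij}^2)$ have norm at most one. It follows that $\operatorname{Var}\phi\le K\gamma^6$, and Cauchy–Schwarz gives $\|B\|\le K\gamma^3$. Iterating (A2), with $\|M^{\rm off}\|\le2\|M\|$, proves (A1).

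To prove Proposition 1, rescale (A1) to any bounded $\|J^{(r)}\|$. With $\epsilon_r=\gamma^{-1}-b_r$, it gives

$$J^{(r+1)}=\big[b_rJ^{(r)}-(J^{(r)})^2\big]^{\rm off}+O(\gamma)$$

in operator norm. By Appendix B.2, w.o.p. all diagonal entries of $f_r(W)$ are arbitrarily close to $\bar f_r=\int f_r\,d\rho$. For $b_r=2(c_r-\bar f_r)$,

$$b_r(f_r-\bar f_r)-(f_r-\bar f_r)^2=f_{r+1}+\text{const}.$$

Induction on $r$ completes the proof. ∎

## Appendix B: Proof of Theorem 1

We first bound quadratic forms with random eigenvectors. We then treat matrices with a few binary rows and columns, and finally pass to the fully binary matrix.

Write $a\gtrsim b$ if $a\ge b-\eta$ w.o.p. for every $\eta>0$, and $a\approx b$ if this holds in both directions. The exponential rates below are uniform over the sets involved, so we may intersect $e^{o(N)}$ such events. Orthogonal projection onto $E$ is denoted by $\Pi_E$.

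### 1. Random subspaces

For a compact subset $T$ of the unit ball of $\mathbb R^n$, with $n$ comparable to $N$, define

$$d(T)=\mathbb E\operatorname{dist}(T,\mathbb Re),$$

where $e$ is a uniform unit vector. The distance is 1-Lipschitz in $e$, so $\operatorname{dist}(T,\mathbb Re)\approx d(T)$ by concentration on the sphere.

**Lemma 1.**

*(a) If $E$ is a uniformly random subspace of dimension $o(n)$, then $d(\Pi_{E^\perp}T)\gtrsim d(T)$, where the left side is computed in $E^\perp$.*

*(b) Fix $k$. Let $\mathbb R^n=E_1\oplus\dots\oplus E_k$ be a uniformly random orthogonal decomposition with $\dim E_j=\rho_jn$. Then*

$$\min_{s\in T}\sum_j\sqrt{\rho_j}\,|\Pi_{E_j}s|\gtrsim d(T).$$

*Proof.* (a) Let $e$ be a uniform unit vector in $E^\perp$. The unit sphere of the random subspace $E\oplus\mathbb Re$ has an $\eta$-net of $e^{o(n)}$ points, each uniformly distributed. Thus $\operatorname{dist}(T,E\oplus\mathbb Re)\gtrsim d(T)$. Average over $e$, using Markov's inequality to discard exceptional $E$.

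(b) The case $k=1$ is immediate. For $k=2$, we use Gordon's theorem [19]. Suppose a closed subset $T'$ of the unit sphere has $\mathbb E\max_{s\in T'}e\cdot s\le\sqrt{\rho_2}-\eta$. Then a uniformly random subspace of codimension $\rho_2n$ misses $T'$ with probability at least $1-e^{-c(\eta)n}$ for large $n$.

Passing to a subset can only increase $d$. By cutting $T$ into thin shells and rescaling, we may assume that $T$ lies on the unit sphere. Write $d(T)=\cos\psi$ and $\sqrt{\rho_2}=\sin\theta$. W.o.p., all points of $T$ make an angle at least $\pi/2-\psi-\eta$ with $e$.

If $\theta-\psi-2\eta\ge0$, let $T'$ be the angular neighborhood of $T$ of this radius. Then

$$\mathbb E\max_{s\in T'}e\cdot s\le\sin(\theta-\eta)+o(1),$$

so $E_1$ misses $T'$ w.o.p. In either case, the angle $\vartheta$ between any $s\in T$ and $E_1$ is at least $\theta-\psi-2\eta$.

Exchanging $E_1$ and $E_2$ gives $\vartheta\le\theta+\psi+2\eta$. The sum in (b) equals $\cos(\vartheta-\theta)$, which is at least $\cos\psi-2\eta$.

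For $k>2$ we use induction. Let $E_1$ be the smallest block and $E'=E_1^\perp$. Cut $T$ into $O(1/\eta)$ slices on which $|\Pi_{E_1}s|$ varies by at most $\eta$. Fix a slice $T'$, and let $d'=d(\Pi_{E'}T')$, computed in $E'$. Given $E_1$, the induction hypothesis yields

$$\sum_{j\ge2}\sqrt{\rho_j}\,|\Pi_{E_j}s|\gtrsim\sqrt{1-\rho_1}\,d'\qquad(s\in T').$$

Draw a uniform unit vector $e\in E'$ and set $E''=E'\cap e^\perp$. By concentration, some $s^*\in T'$ has $|\Pi_{E''}s^*|\approx d'$.

Marginally, $e$ is uniform in $\mathbb R^n$. Given $e$, the pair $(E_1,E'')$ is a uniform decomposition of $e^\perp$. The case $k=2$ and part (a) therefore give

$$\sqrt{\rho_1}\,|\Pi_{E_1}s^*|+\sqrt{1-\rho_1}\,d'\gtrsim d(\Pi_{e^\perp}T)\gtrsim d(T).$$

Since $|\Pi_{E_1}s|\ge|\Pi_{E_1}s^*|-\eta$ on $T'$, the two displays prove (b). ∎

### 2. Mixed Gaussian and binary matrices

Index the rows and columns of $X$ together by $N+P$ labels. Call a set of labels *small* if it has at most $N/\log N$ elements. There are $e^{o(N)}$ small sets.

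Let $\Lambda$ and $\Lambda'$ be disjoint small sets, with pattern $1$ in $\Lambda$. We define two matrices:

- $X^\Lambda$ keeps the entries of $X$ whose row or column is in $\Lambda$. All other entries are replaced by independent $\mathcal N(0,1/N)$ variables.
- $\tilde X$ is $X^\Lambda$ with the rows and columns in $\Lambda'$ set to zero.

Let $U$ consist of the rows of $\tilde X$ in $\Lambda$, and write $\tilde W=\tilde X^{\mathsf T}\tilde X=W_0+U^{\mathsf T}U$.

We use the following standard facts [23–25]. W.o.p., $X$, $X^\Lambda$ and $\tilde X$ have norm at most a constant $K_0>1+\sqrt{\lambda_+}$, and $\|W\|\lesssim\lambda_+$. The empirical spectra of $W$, $\tilde W$ and $W_0$ converge to $\rho$ w.o.p., since perturbations of rank $o(N)$ do not affect the limit. Extend $h$ from a neighborhood of $[0,\lambda_+]$ to a positive continuous function on $[0,K_0^2]$.

For every continuous $p$,

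$$\Big\|Up(\tilde W)U^{\mathsf T}-I\int p\,d\nu\Big\|\approx0 .\tag{B1}$$

To see this, fix a unit vector $c$. The vector $\sqrt N\,U^{\mathsf T}c$ is independent of $W_0$. Its entries are independent and sub-Gaussian, with unit variance apart from $o(N)$ zeros. The Hanson–Wright inequality [24] and a net of $e^{o(N)}$ vectors $c$ give

$$UW_0^aU^{\mathsf T}\approx I\int\lambda^ad\rho$$

in norm, for each $a$.

Each $U\tilde W^aU^{\mathsf T}$ is a fixed polynomial in these matrices. By the Woodbury identity, its limit has generating function $G/(1-G)$, where $G(\zeta)=\int d\rho/(\zeta-\lambda)$. The Marchenko–Pastur equation

$$\zeta=\frac1G+\frac{\alpha}{1-G}\tag{B2}$$

identifies $G/(1-G)$ as the Stieltjes transform of $\nu$. Polynomial approximation proves (B1).

The same argument for a single row of $X$ proves the second assertion of Theorem 1. Applied to a single column, it shows that the diagonal entries of $W^a$ concentrate at a common value. Taking the trace identifies this value as $\int\lambda^ad\rho$, as used in Appendix A.

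From now on, let $s=S/\sqrt N$, $m=m_1(S)$ and

$$\mathcal B(m)=\frac{m^2}{\chi_\nu}+\frac{V(m)}{\chi_\rho}.$$

**Lemma 2.** *Under (5), $s^{\mathsf T}h(\tilde W)s\gtrsim\mathcal B(m)$ simultaneously for all $S$, $\Lambda$ and $\Lambda'$.*

*Proof.* It suffices to fix $\Lambda$ and $\Lambda'$. Let $M^2=\sum m_\mu(S)^2$, summed over the patterns $\mu\ne1$ in $\Lambda$.

*Step 1: alignment with other patterns.* Let $g$ be an independent standard Gaussian vector in $\mathbb R^N$. For a unit vector $(c_0,(c_\mu))$, put

$$y=c_0g+\sqrt{2/\pi}\sum_\mu c_\mu\xi^\mu .$$

For all $S$ and $\kappa$,

$$\frac{y\cdot S}N\le\frac1N\sum_i|y_i+\kappa\xi_i^1|-\kappa m .$$

A standard Gaussian $g'$ satisfies $\mathbb E[g'\mid\operatorname{sgn}g']=\sqrt{2/\pi}\operatorname{sgn}g'$. Jensen's inequality therefore gives $\mathbb E|y_i+\kappa\xi_i^1|\le\mathbb E|g'+\kappa|$. Moreover,

$$\inf_\kappa\big(\mathbb E|g'+\kappa|-\kappa m\big)=w(m),$$

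and finitely many values of $\kappa$ attain this infimum within $\eta$ for all $m\in[-1,1]$.

Apply Hoeffding's inequality on a net of $e^{o(N)}$ vectors $c$, and then maximize over $c$. Simultaneously for all $S$, we obtain

$$(g\cdot S/N)^2+\frac2\pi M^2\lesssim w(m)^2 .\tag{B3}$$

*Step 2: distance from the conditioned directions.* Let $F\subset\mathbb R^N$ be spanned by the rows of $U$ and the coordinate vectors of the sites in $\Lambda\cup\Lambda'$. Its dimension is $o(N)$.

The vector $s$ has norm $o(1)$ on those sites. By (B1) with $p=1$, the patterns in $\Lambda$ are nearly orthonormal after normalization, with or without those sites. Hence

$$|\Pi_Fs|^2\approx|Us|^2\approx m^2+M^2 .$$

Let $e$ be the unit vector along $\Pi_{F^\perp}g$. Then $e\cdot s\approx g\cdot S/N$, and (B3) gives

$$\operatorname{dist}(s,F\oplus\mathbb Re)^2\gtrsim D(s):=V(m)-(1-2/\pi)M^2 .$$

Condition on the binary entries, and split the configurations into $O(1/\eta)$ classes $T$ on which $D$ varies by at most $\eta$. Averaging over $e$ gives

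$$d(\Pi_{F^\perp}T)^2\gtrsim D(s)-\eta\qquad(s\in T).\tag{B4}$$

*Step 3: splitting the quadratic form.* Approximate $h$ uniformly by a step function with positive values $h_1,\dots,h_k$. Below, $h$ denotes this step function; the resulting errors vanish with the approximation error. Let $E_j$ be the eigenspaces of $h(\tilde W)$.

The space $\mathcal K=\sum_j\Pi_{E_j}F$ contains $F$, has dimension $o(N)$, and is invariant under $h(\tilde W)$. The quadratic form thus splits between $s_\parallel=\Pi_{\mathcal K}s$ and $s_\perp=s-s_\parallel$.

For the first part, take $v=U^{\mathsf T}Us/\chi_\nu\in F$. Completing the square and using (B1),

$$s_\parallel^{\mathsf T}h(\tilde W)s_\parallel\ge2v\cdot s-v^{\mathsf T}h(\tilde W)^{-1}v\approx\frac{m^2+M^2}{\chi_\nu}.$$

For the second part, note that the conditional law of $\tilde W$ is invariant under all rotations that fix $F$ pointwise. We may therefore conjugate $\tilde W$ by an independent Haar rotation of $F^\perp$ and condition on the unrotated matrix.

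Then $\mathcal K\cap F^\perp$ is a uniformly random subspace of $F^\perp$. Given this subspace, the spaces $E_j\cap\mathcal K^\perp$ form a uniform decomposition of $\mathcal K^\perp$. Their dimension fractions $\rho_j$ satisfy $\sum_j\rho_j/h_j\approx\chi_\rho$. Cauchy–Schwarz, Lemma 1 and (B4) give

$$s_\perp^{\mathsf T}h(\tilde W)s_\perp\ge\frac{\big(\sum_j\sqrt{\rho_j}\,|\Pi_{E_j}s_\perp|\big)^2}{\sum_j\rho_j/h_j}\gtrsim\frac{D(s)}{\chi_\rho}.$$

The two parts add up to at least

$$\mathcal B(m)+M^2\Big(\frac1{\chi_\nu}-\frac{1-2/\pi}{\chi_\rho}\Big),$$

and the bracket is nonnegative by (5). ∎

### 3. Passage to binary patterns

Fix $\eta>0$. Choose a polynomial $q(\lambda)=\sum_{a\le\ell/2}q_a\lambda^a$ within $\eta$ of $h$ on $[0,K_0^2]$. Put

$$\mathbb X=\begin{pmatrix}0&X^{\mathsf T}\\X&0\end{pmatrix},$$

and define $\mathbb X^\Lambda$ and $\tilde{\mathbb X}$ in the same way.

Consider tuples $Y=(y_0,\dots,y_\ell)$ of vectors in $\mathbb R^{N+P}$, with $y_0=(s,0)$ and $|y_a|\le K_0^\ell$. Call $Y$ *bad* if

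$$Q(Y):=\sum_aq_a\,y_0\cdot y_{2a}\le\mathcal B(m)-4\eta .$$

Suppose that $\|X\|\le K_0$ and $s^{\mathsf T}h(W)s<\mathcal B(m)-5\eta$. Then $y_a=\mathbb X^ay_0$ is a bad tuple whose residuals $r_a=\mathbb Xy_a-y_{a+1}$ all vanish. We show that w.o.p. no such tuple exists.

Let $L=\log N$. For a small set $\Lambda$ containing pattern $1$, let $\mathcal Y_\Lambda$ be the compact set of bad tuples such that, for all $a$,

$$|y_{a,i}|\le L/\sqrt N\quad(i\notin\Lambda),\qquad r_{a,i}=0\quad(i\in\Lambda).$$

A tuple has $O(N/L^2)$ coordinates exceeding $L/\sqrt N$. Every bad tuple with zero residuals therefore belongs to some $\mathcal Y_\Lambda$.

The set $\mathcal Y_\Lambda$ depends only on the entries shared by $X$ and $X^\Lambda$. We condition on these entries and assume that the set is nonempty. Define the loss

$$\mathcal L(Y)=\sum_{a<\ell}\sum_{i\notin\Lambda}\Psi(r_{a,i}),\qquad\Psi(r)=\frac{r^2}{1+Nr^2/L^2}.$$

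The function $\Psi$ satisfies

$$\Psi'^2\le4\Psi\le4\min(r^2,L^2/N),\qquad|\Psi''|\le2,\qquad|\Psi'''|\le K\sqrt N/L .\tag{B5}$$

*Step 1: the loss is positive for $X^\Lambda$.* Compute the residuals with $\mathbb X^\Lambda$, and suppose that $\mathcal L(Y)\le\zeta$ for some $Y\in\mathcal Y_\Lambda$. Let $\Lambda'$ contain the labels at which some $|r_{a,i}|$ exceeds $L/\sqrt N$. Each such label contributes at least $L^2/2N$ to the loss, so $|\Lambda'|\le2\zeta N/L^2$.

Let $\Pi$ erase the coordinates in $\Lambda'$. Then $|\Pi r_a|^2\le2\zeta$ and $|(I-\Pi)y_a|^2\le2\zeta$. Since $\tilde{\mathbb X}=\Pi\mathbb X^\Lambda\Pi$,

$$\tilde{\mathbb X}y_a-y_{a+1}=\Pi r_a-\Pi\mathbb X^\Lambda(I-\Pi)y_a-(I-\Pi)y_{a+1}.$$

This vector has norm at most $(K_0+2)\sqrt{2\zeta}$. It follows that

$$|Q(Y)-s^{\mathsf T}q(\tilde W)s|\le K\sqrt\zeta .$$

Fix $\zeta\in(0,1)$ with $K\sqrt\zeta\le\eta$. By Lemma 2, w.o.p. $s^{\mathsf T}q(\tilde W)s\ge\mathcal B(m)-2\eta$ for all $S$ and $\Lambda'$. This contradicts the badness of $Y$. Thus w.o.p. $\min_{\mathcal Y_\Lambda}\mathcal L>\zeta$ for $X^\Lambda$.

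By Markov's inequality, we may discard an exponentially unlikely set of conditioned entries. For the remaining ones, this bound and the norm bounds hold with conditional probability $1-o(1)$.

*Step 2: replacing the Gaussian entries.* Take a $1/N$-net of $\mathcal Y_\Lambda$ with at most $e^{KNL}$ points, and define

$$\Phi=-\beta_N^{-1}\log\sum_{Y\in\text{net}}e^{-\beta_N\mathcal L(Y)},\qquad\beta_N=NL^2 .$$

When the matrix norm is at most $K_0$, the loss is $K$-Lipschitz in $Y$. Then $\Phi=\min_{\mathcal Y_\Lambda}\mathcal L+o(1)$.

Differentiate with respect to an unconditioned entry $\xi_i^\mu$. Each residual has derivative at most $L/N$ in absolute value. By (B5), the first three derivatives of $\mathcal L$ are bounded by

$$KL^2N^{-3/2},\qquad KL^2N^{-2},\qquad KL^2N^{-5/2}.$$

For a fixed smooth cutoff $\phi$, the third derivative of $\phi(\Phi)$ is therefore at most $KL^{10}N^{-5/2}$.

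Lindeberg's argument [26] replaces the entries one at a time. The first two moments agree, so each replacement changes $\mathbb E\phi(\Phi)$ by at most a constant times this third derivative. The total change is $O(L^{10}N^{-1/2})$. Hence, for the binary matrix,

$$Z:=\min\Big(1,\min_{\mathcal Y_\Lambda}\mathcal L\Big)$$

has conditional mean at least $\zeta/3$ for large $N$.

*Step 3: concentration.* Let $Z^{\mu i}$ be the value of $Z$ after flipping one unconditioned entry. If $Z=1$, it cannot increase. Otherwise, evaluate the new loss at the old minimizer. By (B5),

$$(Z^{\mu i}-Z)_+\le K\sum_a\left(\frac{\sqrt{\Psi(r_{a,\mu})}\,|y_{a,i}|+\sqrt{\Psi(r_{a,i})}\,|y_{a,\mu}|}{\sqrt N}+\frac{y_{a,i}^2+y_{a,\mu}^2}{N}\right).$$

Since $\mathcal L<1$ and $|y_a|\le K_0^\ell$, we obtain

$$\sum_{\mu,i}(Z^{\mu i}-Z)_+^2\le K/N .$$

Theorem 6.7 of Ref. [25], applied to $-Z$, states that a bound $v$ on this sum implies $\mathbb P(Z<\mathbb EZ-t)\le e^{-t^2/2v}$. Hence $Z>0$ w.o.p.

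A union bound over the $e^{o(N)}$ sets $\Lambda$ now excludes all bad tuples with zero residuals. Thus $s^{\mathsf T}h(W)s\gtrsim\mathcal B(m)$ for all $S$. W.o.p. $h(W)=zI-f(W)$, so this is the bound of Theorem 1 for $\mu=1$. A union bound over $\mu$ finishes the proof. ∎

## Appendix C: Reduction of the RS functional

This appendix is not needed for Theorems 1 and 2. We use the notation of Ref. [5], where $C$, $E$ and $F$ are rescaled susceptibilities. Put

$$D=1+\alpha\gamma+2\hat\chi_p,\qquad A=\frac{\hat\chi_r+\sqrt\epsilon}{D},\qquad\Delta=(1-C)(1+\gamma E)+\gamma F^2 .$$

Let $\sigma^2=2\hat q-2A\hat r+2A^2\hat p$, and let $y$ be standard Gaussian. The zero-temperature limit of their functional is

$$\begin{aligned}-f_{\rm RS}={}&\frac{m^2-\gamma u^2}2-\hat mm-\hat uu-\hat qC-\hat rF-\hat pE-\hat\chi_rr-\hat\chi_pp-\frac{A^2D}2-\frac{\hat u^2+2\hat p}{2D}\\&+\frac{\alpha}{2\Delta}\big[1+\gamma E-\gamma(1-C)p-2\gamma Fr\big]+\mathbb E|\hat m-A\hat u+\sigma y| .\end{aligned}$$

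At fixed $\sigma$, it is linear in $\hat r,\hat p,p,r$. Stationarity in these variables gives

$$F=-AC,\quad E=A^2C-\frac1D,\quad D=1+\alpha\gamma-\frac{\alpha\gamma(1-C)}\Delta,\quad AD=\sqrt\epsilon-\frac{\alpha\gamma F}\Delta .\tag{C1}$$

Eliminating $\hat m,\sigma,u,\hat u$ then leaves

$$-2f_{\rm RS}=\frac{w(m)^2}C+m^2\Big(1-\frac{\gamma A^2D}{D-\gamma}\Big)+\frac{\alpha(1+\gamma E)}\Delta-A^2D .\tag{C2}$$

To solve (C1), define

$$\mathsf Z=\begin{pmatrix}z&-\sqrt\epsilon\\-\sqrt\epsilon&-1-\alpha\gamma\end{pmatrix},\qquad\mathsf T=\begin{pmatrix}1&0\\0&-\gamma\end{pmatrix},\qquad\mathsf G=\begin{pmatrix}C&F\\F&E\end{pmatrix}=\int(\mathsf Z-\lambda\mathsf T)^{-1}d\rho .$$

Define $\mathsf G_\nu$ in the same way with $\nu$. For the rule (2), the $(1,1)$ entries of $\mathsf G$ and $\mathsf G_\nu$ are $\chi_\rho$ and $\chi_\nu$. Equation (B2), applied to the matrix $\mathsf T^{-1}\mathsf Z$, gives

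$$\mathsf G^{-1}=\mathsf Z-\alpha(\mathsf T^{-1}-\mathsf G)^{-1},\qquad\mathsf G_\nu^{-1}=\mathsf G^{-1}-\mathsf T .$$

Define $A$ and $D$ by the first two equations of (C1), so that

$$\mathsf G^{-1}=\begin{pmatrix}1/C-A^2D&-AD\\-AD&-D\end{pmatrix}.$$

The $(2,2)$ and $(1,2)$ entries of the first identity are the last two equations of (C1). Its $(1,1)$ entry and the second identity give

$$z-\frac1C=\frac{\alpha(1+\gamma E)}\Delta-A^2D,\qquad\frac1C-\frac1{\chi_\nu}=1-\frac{\gamma A^2D}{D-\gamma}.$$

Substituting into (C2), with $C=\chi_\rho$, yields $-2f_{\rm RS}=\mathcal E(m,z)$.
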